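\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Full}{\mathbf{F}}
\newcommand{\defbold}{\textbf}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{qu_intro}{Question}

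\title[Discrete full groups and finite groups]{Discrete full groups of Cantor set homeomorphisms inside full groups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garrido and Reid proved that a piecewise full group of Cantor set homeomorphisms is locally compact in the compact-open topology exactly when it is uniformly discrete. They asked which of these groups lie in the piecewise full group of a finite group, and whether the Bratteli diagram detects this.
We answer both questions by counting the directed paths that converge to the ends of the diagram.
More generally, we characterise the subgroups of piecewise full groups of finite groups among all groups of homeomorphisms of the Cantor set, both when the finite group is arbitrary and when it is required to be uniformly discrete. The two answers are different.
We also show that every uniformly discrete group is conjugate into the piecewise full group of the universal odometer.
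\end{abstract}

\maketitle

\section{Introduction}

The \emph{piecewise full group} (or topological full group) $\Full(G)$ of a group $G$ of homeomorphisms of the Cantor set $X$ consists of the homeomorphisms that agree locally with elements of $G$.
Garrido and Reid \cite{GR} determined when such a group is locally compact in the compact-open topology. This happens if and only if the group is \emph{uniformly discrete}, meaning that some clopen partition of $X$ separates the points of every orbit.
They showed that these groups are ample in the sense of Krieger \cite{krieger}, and identified their Bratteli diagrams.
Their later work \cite{GR2} concerns finer locally compact topologies.

The simplest uniformly discrete piecewise full groups are the \emph{ample groups of finite origin}, that is, the groups $\Full(F)$ with $F$ finite and uniformly discrete.
These are characterised in \cite[Proposition~4.2]{GR}.
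Passing to subgroups gives many more examples, but by \cite[Example~4.4]{GR} it does not give all of them.
The description of locally compact piecewise full groups in \cite{GR} therefore ends with the following problem. Form (a) is posed in the introduction of that paper and form (b) is its Question~4.5.

\begin{qu_intro}[Garrido--Reid]
Let $G$ be uniformly discrete and piecewise full. When is $G\leq\Full(F)$ for (a) some finite group $F$, or (b) some uniformly discrete finite group $F$? Can this be read off a Bratteli diagram of $G$?
\end{qu_intro}

We solve both forms of the problem. To our knowledge, no criterion was previously available for either.
The solution uses \emph{clusters}, the maximal subsets of $X$ that cannot be separated by $G$-invariant clopen sets.
Suppose that the clusters have bounded size, which is necessary in both forms.
A limit of clusters, counted with multiplicity, is called a \emph{fragment}. Each fragment is supported in a single cluster.

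Theorem~\ref{thm:exact} states that (b) holds if and only if every fragment of a cluster $C$ belongs to a family of fragments that covers each point of $C$ exactly once.
Theorem~\ref{thm:finite} states that (a) holds if and only if every fragment of a cluster $C$ belongs to a family of fragments that covers all points of $C$ equally often, and the clusters vary continuously on each stratum of a finite stratification. In both cases $F$ can be taken to be cyclic.
Clusters correspond to the ends of the Bratteli diagram, so both criteria can be stated in terms of the diagram alone (Corollary~\ref{cor:bratteli}).

Neither theorem needs $G$ to be uniformly discrete or piecewise full. The first holds as stated for every subgroup of $\Homeo(X)$. The second holds for every subgroup whose elements have clopen fixed-point sets. It extends to all subgroups if we add a finiteness condition on germs and do not ask for $F$ to be cyclic.

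All of these obstructions vanish when finite cyclic groups are replaced by their inverse limit.
Corollary~\ref{cor:odometer} adds to the main theorem of \cite{GR} that every locally compact piecewise full group is conjugate into one fixed group, the piecewise full group of the universal odometer.
The examples in Section~\ref{sec:examples} show that (a) and (b) have different answers and that the conditions in our criteria are needed.

Our basic technique is to match up small clopen sets that accumulate on a closed set. It goes back to the theorem of Knaster and Reichbach \cite{KR} on extending homeomorphisms between nowhere dense closed subsets of Cantor sets.
The main new difficulty arises in form (a), where the sets to be matched can be arbitrary closed subsets of a Cantor set and need not be homeomorphic to each other. Lemmas~\ref{lem:generic} and~\ref{lem:division} deal with this.
The result on odometers uses a back-and-forth argument of the kind found in \cite{krieger} and in Akin's work on good measures \cite{akin}.

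\section{First properties of clusters}

\subsection{Notation}

Throughout, $X$ is the Cantor set.
For $G,F\leq\Homeo(X)$, we have $G\leq\Full(F)$ exactly when every germ of an element of $G$ is a germ of an element of $F$.
The group $G$ is \defbold{piecewise full} if $G=\Full(G)$.
It is \defbold{uniformly discrete} if there is a clopen partition of $X$ whose parts meet each orbit at most once.
It is \defbold{ample} if it is piecewise full, countable and locally finite, and $\Fix(g)$ is clopen for all $g\in G$.
An ample group of the form $\Full(F)$ with $F$ finite is \defbold{of finite origin}.
We use the following results.

\begin{proposition}[{\cite[2.5, 2.8, 4.1 and 2.10]{GR}}]\label{prop:GR}
\leavevmode
\begin{enumerate}[(i)]
\item For a piecewise full group with the compact-open topology, being locally compact, being discrete and being uniformly discrete are equivalent.
\item If $G$ is uniformly discrete then $\Full(G)$ is ample. The converse holds if $G$ is finite.
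\item If $F$ is finite and its elements have clopen fixed-point sets, then $F$ preserves a clopen partition such that any element stabilising a part fixes that part pointwise.
\end{enumerate}
\end{proposition}

A \defbold{multiset} is a nonempty finite sum of unit point masses on $X$. Its \defbold{size} is $|\alpha|=\alpha(X)$. We identify a nonempty finite set with its counting measure.
Fix finite Boolean algebras $\{\emptyset,X\}=\B_0\subseteq\B_1\subseteq\cdots$ whose union contains all clopen sets.
For distinct multisets put $\rho(\alpha,\beta)=2^{-n}$, where $n$ is least such that $\alpha$ and $\beta$ differ on $\B_n$.
This is an ultrametric, and on singletons it gives the topology of $X$. We have
\begin{equation}\label{eq:sum}
\rho(\alpha+\alpha',\beta+\beta')\leq\max\{\rho(\alpha,\beta),\rho(\alpha',\beta')\}.
\end{equation}
If $\rho(\alpha,\beta)\leq\eps<1$, then $|\alpha|=|\beta|$ and each point of $\alpha$ is within $\eps$ of a point of $\beta$.
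The multisets of size at most $N$ form a compact space, being a continuous image of $X\sqcup X^2\sqcup\dots\sqcup X^N$.

A locally closed subset of a compact zero-dimensional metrisable space is a countable disjoint union of compact, relatively open sets.
By subdividing, we can make the diameters of their images under a given continuous map to a metric space tend to $0$.
Conditions of this kind are vacuous for finite sequences.

\begin{definition}
A partition of a closed set $Y\subseteq X$ into finite \defbold{classes} of bounded size is \defbold{even} if, for every clopen set $A$, the function $y\mapsto |S_y\cap A|/|S_y|$ is locally constant on $Y$. Here $S_y$ is the class of $y$.
\end{definition}

The notion is close to that of a ramified covering in \cite{smith}. In an even partition,
\begin{equation}\label{eq:even}
\text{if } y_k\to y \text{ and } S_{y_k}\to\alpha, \text{ then } \alpha=eS_y \text{ for some integer } e\geq1.
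\end{equation}
If there is a clopen partition whose parts meet each class at most once, then $e=1$.
The orbits of a finite group $F$ form an even partition of $X$, because $|Fy\cap A|/|Fy|=|F|^{-1}\sum_{f\in F}1_A(fy)$.

\subsection{Clusters and fragments}

Let $G\leq\Homeo(X)$. Let $E$ be the Stone space of the algebra of $G$-invariant clopen sets and let $\pi\colon X\to E$ be the natural surjection.
The fibres $\mu(p):=\pi^{-1}(p)$ are the \defbold{clusters} of $G$. They are $G$-invariant.

We say that $G$ has \defbold{bounded clusters} if there is $N$ with $|\mu(p)|\leq N$ for all $p$.
In that case $\mu$ is a map from $E$ to the space of multisets, usually discontinuous. A \defbold{fragment} is an element of the compact set $\overline{\mu(E)}$.
If $\mu(p_k)\to\lambda$, then $p_k\to\pi(x)$ for every point $x$ of $\lambda$.
So $\lambda$ is supported in a single cluster $C$, and we call it a fragment \defbold{of $C$}. Every cluster is a fragment of itself.

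\begin{definition}
Suppose that $G$ has bounded clusters.
\begin{enumerate}[(i)]
\item $G$ is \defbold{balanced} if, for every fragment $\lambda$ of a cluster $C$, there are fragments $\lambda_1,\dots,\lambda_r$ (with $r\geq0$, and repetitions allowed) and an integer $e\geq1$ such that
\begin{equation}\label{eq:balance}
\lambda+\lambda_1+\dots+\lambda_r=eC.
\end{equation}
It is \defbold{exactly balanced} if we can always take $e=1$.
\item Put $E^{(0)}=E$, and let $E^{(j+1)}$ be the closure of the set of points at which the restriction of $\mu$ to $E^{(j)}$ is discontinuous. We say that $\mu$, or $G$, has \defbold{finite depth} if some $E^{(n)}$ is empty.
\end{enumerate}
\end{definition}

The next condition will only be needed for groups with fixed-point sets that are not open.

\begin{definition}
The group $G$ has \defbold{tame germs} if there are an integer $r$ and a partition of $X$ into finitely many locally closed sets $L$ with the following property. Each point of $L$ has a neighbourhood $O$ in $L$ for which some $r$ elements of $G$ represent all germs of $G$ at all points of $O$.
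\end{definition}

\begin{proposition}\label{prop:necessary}
Let $G\leq\Full(F)$ with $F$ finite. Then $G$ has bounded clusters, finite depth and tame germs, and is balanced. If $F$ is uniformly discrete, then $G$ is exactly balanced.
\end{proposition}

\begin{proof}
The $F$-invariant clopen sets are $G$-invariant and separate the $F$-orbits. So each $F$-orbit is a union of clusters, and clusters have size at most $|F|$.

Let clusters $C_k$ converge to a fragment $\lambda$ of $C$, and let $O_k\supseteq C_k$ and $O\supseteq C$ be $F$-orbits.
After passing to a subsequence, $O_k$ is the disjoint union of clusters $C_k,C_{k,1},\dots,C_{k,s}$, with $s$ fixed and $C_{k,i}\to\lambda_i$.
By \eqref{eq:even} we have $\lambda+\sum_i\lambda_i=eO$, with $e=1$ if $F$ is uniformly discrete.
Keeping only the terms supported in $C$ gives \eqref{eq:balance}.

For $x\in X$, let $F_x$ be its stabiliser and put $I(x)=\{f\in F:\pi(fx)=\pi(x)\}$. Then
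\begin{equation}\label{eq:cluster}
\mu(\pi(x))=|F_x|^{-1}\sum_{f\in I(x)}\{fx\}.
\end{equation}
The number $w(p)=|I(x)|+|F_x|$ does not depend on the choice of $x\in\mu(p)$.
If $p_k\to p$, then along a subsequence there are $x_k\in\mu(p_k)$ converging to some $x\in\mu(p)$. Eventually $I(x_k)\subseteq I(x)$ and $F_{x_k}\subseteq F_x$.
Thus $w$ is upper semicontinuous. If $w(p_k)=w(p)$ then both inclusions are equalities, so by \eqref{eq:cluster} the map $\mu$ is continuous on each level set of $w$.
Since $\{w=j\}$ is open in the closed set $\{w\geq j\}$, induction gives $E^{(j)}\subseteq\{w\geq j\}$. This is empty for $j>2|F|$.

Finally, for $f\in F$ let $O_f$ be the open set of points at which the germ of $f$ is a germ of $G$.
The sets on which $\{f:x\in O_f\}$ is constant are locally closed, and they show that $G$ has tame germs with $r=|F|$.
\end{proof}

\section{Even partitions and finite groups}

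To prove the converse of Proposition~\ref{prop:necessary}, we shall assemble the clusters into an even partition and then realise its classes as orbits. This section supplies the tools for both steps.

\subsection{Towers}

A \defbold{tower} is a compact set $P\subseteq X$ partitioned into finite \defbold{rows}, such that the map sending a point to its row is continuous for $\rho$.
Its \defbold{base} is the compact space of rows. The rows of a tower form an even partition.
If $\mu$ is continuous on a compact set $Q\subseteq E$, then $\pi^{-1}(Q)$ is a tower whose rows are clusters and whose base is homeomorphic to $Q$.
The base of a nonempty clopen tower is a Cantor set, since $X$ has no isolated points.

A clopen partition of the base \defbold{cuts} a tower into finitely many towers.
Finitely many disjoint towers with homeomorphic bases can be \defbold{stacked} into one: identify the bases and take unions of corresponding rows.

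\begin{lemma}\label{lem:glue}
Let $Y\subseteq X$ be closed, with an even partition, and let $P_1,P_2,\dots$ be towers disjoint from $Y$ and from each other.
Suppose that there are an integer $c\geq1$, numbers $\eps_k\to0$ and classes $S_k$ of $Y$ such that, for large $k$, every row of $P_k$ is within $\eps_k$ of $cS_k$.
Then $Y\cup\bigcup_kP_k$ is closed, and the classes and rows together form an even partition of it.
\end{lemma}

\begin{proof}
For large $k$ the rows of $P_k$ have size $c|S_k|$, so the sizes are bounded.
For the remaining assertions it suffices to consider sequences $y_i\to y$ with $y_i\in P_{k_i}$ and $k_i\to\infty$.
For large $i$ there is $y_i'\in S_{k_i}$ within $\eps_{k_i}$ of $y_i$. Then $y_i'\to y$, so $y\in Y$.
Let $A$ be clopen. For large $i$, the proportion of the row of $y_i$ that lies in $A$ equals the corresponding proportion for $S_{k_i}=S_{y_i'}$, and hence for $S_y$.
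\end{proof}

\begin{lemma}\label{lem:group}
Let $Y\subseteq X$ be closed, with an even partition. Let $P_1,P_2,\dots$ be nonempty clopen towers, disjoint from $Y$ and from each other, with rows of bounded size.
Let $\Sigma$ be the set of limits of sequences of rows taken from distinct towers.
Suppose there is an integer $c\geq1$ such that each $\lambda\in\Sigma$ satisfies
\[
\lambda+\lambda_1+\dots+\lambda_r=cS
\]
for some $\lambda_1,\dots,\lambda_r\in\Sigma$ and some class $S$ of $Y$.
Then $Y\cup\bigcup_kP_k$ is closed. For each $\eps>0$ it has an even partition extending that of $Y$, in which every new class is either a row, or a union of rows that is within $\eps$ of $cS$ for a class $S$ of $Y$.
\end{lemma}

\begin{proof}
We may assume that there are infinitely many towers. Cutting does not change $\Sigma$, so we may also assume that the diameters of the bases tend to $0$.
By compactness there are $\lambda_k\in\Sigma$ and positive numbers $\eps_k\to0$ such that all rows of $P_k$ are within $\eps_k$ of $\lambda_k$.
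Set aside the finitely many towers with $\eps_k>\eps$ and go through the others in order.

If $P_k$ has not yet been used, write $\lambda_k+\lambda_{k,1}+\dots+\lambda_{k,r}=cS_k$ as in the hypothesis.
For each $i$, infinitely many towers have all their rows within $\eps_k$ of $\lambda_{k,i}$.
Choose one such tower for each $i$, so that the chosen towers are distinct, come after $P_k$, and have been neither used nor set aside.
All bases are Cantor sets, so we can stack these towers with $P_k$.
By \eqref{eq:sum}, the rows of the stack are within $\eps_k$ of $cS_k$.
Every tower is eventually used or has been set aside, and Lemma~\ref{lem:glue} completes the proof.
\end{proof}

\subsection{From even partitions to finite groups}

Fix an even partition of $X$, and call a union of classes \defbold{saturated}.
If $O$ is a clopen neighbourhood of a class $S$, then $\{y:S_y\subseteq O\}$ is a saturated clopen neighbourhood of $S$ inside $O$.
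In particular, every saturated open set is a countable disjoint union of saturated clopen sets.

Write $S=\{x_1,\dots,x_m\}$. By evenness, $S$ has arbitrarily small saturated clopen neighbourhoods of the form $U=U_1\sqcup\dots\sqcup U_m$, where $U_i$ is a clopen neighbourhood of $x_i$ and each class in $U$ meets all the $U_i$ in equally many points. Call these neighbourhoods \defbold{standard}.
Given finitely many class-preserving homeomorphisms defined near $S$, each of them permutes the $U_i$ as it permutes the $x_i$, once $U$ is small enough.

\begin{proposition}\label{prop:realise}
Let $G\leq\Homeo(X)$ preserve each class of an even partition of $X$.
\begin{enumerate}[(i)]
\item If $\Fix(g)$ is clopen for all $g\in G$, then $G\leq\Full(\grp{T})$ for a homeomorphism $T$ of finite order whose orbits are the classes.
\item If $G$ has tame germs, then $G\leq\Full(F)$ for a finite group $F$.
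\end{enumerate}
\end{proposition}

\begin{proof}
(i) A \emph{solution} on a saturated clopen set $U$ is a homeomorphism $T$ of $U$ whose orbits are the classes, such that every germ of $G$ at a point of $U$ is a germ of a power of $T$.
Solutions have finite order, since the classes have bounded size.
They restrict to saturated clopen subsets and can be combined on finitely many disjoint sets. So it suffices to find a solution near each class.

For a class $S$, let $o(S)$ be the number of pairs $(x,y)\in S\times S$ with $y\in Gx$. These numbers are bounded, and we use downward induction on $o(S)$.
Enumerate $S=\{x_1,\dots,x_m\}$ so that the $G$-orbits in $S$ correspond to intervals of indices.
Call $i$ \emph{linked} if $i<m$ and $x_{i+1}\in Gx_i$, and in that case choose $g_i\in G$ with $g_ix_i=x_{i+1}$.
Take a standard neighbourhood $U$ of $S$ with $g_iU_i=U_{i+1}$ for all linked $i$. We read the indices of the $U_i$ modulo $m$.

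Suppose that a class $S'\subseteq U$ has $e$ points in each $U_i$. Products of the $g_i^{\pm1}$ show that $o(S')\geq e\cdot o(S)$.
As this applies near every class, $y\mapsto o(S_y)$ is lower semicontinuous. Hence $Y=\{y\in U:o(S_y)=o(S)\}$ is closed.
Each class in $Y$ meets each $U_i$ once, and its $G$-orbits correspond to the same intervals of indices as those of $S$.

We claim that each class $S'\subseteq U\setminus Y$ has a saturated clopen neighbourhood $V\subseteq U\setminus Y$ with a solution $T$ such that
\begin{equation}\label{eq:adapted}
T(V\cap U_i)\subseteq U_{i+1}\text{ for all }i,\qquad T=g_i\text{ on }V\cap U_i\text{ for linked }i.
\end{equation}
By induction there is some solution $T'$ near $S'$.
Enumerate $S'=\{s_1,\dots,s_d\}$, where $m$ divides $d$, so that $s_t\in U_t$ for all $t$, and $s_{t+1}=g_is_t$ whenever $t\equiv i\pmod m$ with $i$ linked.
To do this, order $S'\cap U_i$ arbitrarily for the first index $i$ of each interval, and transport that order using the $g_i$.
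For $t<d$, choose a power $h_t$ of $T'$ with $h_ts_t=s_{t+1}$. If $t\equiv i$ with $i$ linked, choose it to agree with $g_i$ near $s_t$.
Put $h_d=(T')^d(h_{d-1}\cdots h_1)^{-1}$, so that $h_ds_d=s_1$.
On a sufficiently small standard neighbourhood $V=V_1\sqcup\dots\sqcup V_d$ of $S'$, define $T=h_t$ on $V_t$.
Then \eqref{eq:adapted} holds and $T^d=(T')^d$.
Given $j$ and $t$, choose $l$ with $T^lV_t=(T')^jV_t$. On $V_t$, the map $T^{-l}(T')^j$ is a power of $T'$ that stabilises $V_t$, hence a power of $(T')^d=T^d$.
So $\grp{T}$ and $\grp{T'}$ have the same germs on $V$, and the claim follows.

Partition $U\setminus Y$ into countably many sets $V$ as in the claim, and use them to define $T$ on $U\setminus Y$.
For $y\in Y\cap U_i$, let $Ty$ be the point of $S_y\cap U_{i+1}$.
Then $T$ is a bijection of $U$ whose orbits are the classes. It maps $U_i$ to $U_{i+1}$, and it equals $g_i$ on all of $U_i$ when $i$ is linked.
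It is continuous on the open set $U\setminus Y$. If $y_k\to y\in Y\cap U_i$, then by evenness the points $Ty_k$ can only accumulate in $S_y\cap U_{i+1}=\{Ty\}$. So $T$ is a homeomorphism.

Finally, let $y\in Y$ and $g\in G$. Then $gy=g'y$ for a product $g'$ of the $g_i^{\pm1}$ that agrees with a power of $T$ near $y$.
Since $\Fix(g^{-1}g')$ is open, $g$ and $g'$ have the same germ at $y$. Thus $T$ is a solution on $U$.

(ii) Let $\Gamma$ be the group of all class-preserving homeomorphisms.
A finitely generated group has only finitely many subgroups of each finite index. Since the orbits of $\Gamma$ have bounded size, it follows that $\Gamma$ is locally finite.
So it suffices to find finitely many elements of $\Gamma$ that represent all germs of $G$.
Part (i), applied to the trivial group, gives $T\in\Gamma$ that is transitive on each class.

Let $L$ and $r$ be as in the definition of tame germs.
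Partition $L$ into compact relatively open sets $L_k$ with $\diam L_k\to0$, such that elements $g_{k,1},\dots,g_{k,r}\in G$ represent all germs of $G$ on $L_k$.
Each $L_k$ is disjoint from the closure of the union of the others. So we can successively choose pairwise disjoint clopen sets $V_k\supseteq L_k$ with $\diam V_k\to0$.

Fix $i\leq r$ and a power $T^j$. Put $\gamma_k=T^{-j}g_{k,i}\in\Gamma$ and $V_k'=\bigcap_{n}\gamma_k^nV_k$.
The set $V_k'$ is $\gamma_k$-invariant, and it is clopen because $\gamma_k$ has finite order.
Let $\gamma$ equal $\gamma_k$ on each $V_k'$ and the identity elsewhere. As $\diam V_k\to0$, we have $\gamma\in\Gamma$.
If $x\in L_k$ and $g_{k,i}x=T^jx$, then $x\in V_k'$, so $g_{k,i}$ and $T^j\gamma$ agree near $x$.
There are finitely many choices of $L$, $i$ and $T^j$, and together they account for all germs of $G$.
\end{proof}

\section{Subgroups of piecewise full groups of finite groups}

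\subsection{Ample groups of finite origin}

\begin{theorem}\label{thm:exact}
Let $G\leq\Homeo(X)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is contained in an ample group of finite origin;
\item $G$ has bounded clusters and is exactly balanced;
\item $G\leq\Full(F)$ for a uniformly discrete finite cyclic group $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{prop:GR}(ii) and~\ref{prop:necessary} give (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii).

Assume (ii). Then every fragment is a subset of a cluster, without multiplicities.
It follows that some clopen partition $\mc P$ has parts that meet each cluster at most once. Otherwise there would be clusters containing pairs of arbitrarily close points, and a subsequence of them would converge to a fragment with a multiple point.

Call a nonempty set \emph{transversal} if it meets each part of $\mc P$ at most once, and call the set of parts that it meets its \emph{type}. By compactness:
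\begin{quote}
$(\ast)$ If the $\alpha_k$ are transversal of type $\tau$ and the sets $\pi(\alpha_k)$ shrink to $p\in E$, then $\mu(p)$ has a subset of type $\tau$, and $\alpha_k$ converges to that subset.
\end{quote}
In particular, $p\mapsto|\mu(p)|$ is upper semicontinuous and $\mu$ is continuous on its level sets.

We prove the following claim by induction on $m$; the case $m=0$ is empty.
\begin{quote}
If $W\subseteq E$ is clopen and $|\mu(p)|\leq m$ on $W$, then $\pi^{-1}(W)$ has an even partition into transversal unions of clusters, such that every class has the type of a cluster over $W$ and every cluster of size $m$ over $W$ is a class.
\end{quote}

First let $W'$ be clopen with $|\mu(p)|<m$ on $W'$.
For each type of cluster over $W'$, choose a point of $W'$ whose cluster has that type. Surround these points by disjoint clopen subsets of $W'$, on each of which $|\mu|$ is largest at the chosen point.
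Apply the inductive hypothesis to each of these sets, with the maximum of $|\mu|$ as the bound, and to the rest of $W'$.
We obtain an even partition of $\pi^{-1}(W')$ into transversal unions of clusters, whose types are \emph{exactly} the types of the clusters over $W'$.
By \eqref{eq:even} with $e=1$, this partition makes $\pi^{-1}(W')$ a tower.

Now let $W$ be as in the claim, and put $K=\{p\in W:|\mu(p)|=m\}$.
This set is closed, and the clusters form an even partition of $Y=\pi^{-1}(K)$.
Partition $W\setminus K$ into nonempty clopen sets $W_k$ with $\diam W_k\to0$. Make each $\pi^{-1}(W_k)$ a tower as in the previous paragraph.

Any sequence of distinct sets $W_k$ has a subsequence that shrinks to a point of $K$.
The rows and the clusters over $W_k$ have the same types. By $(\ast)$, the set $\Sigma$ of Lemma~\ref{lem:group} is therefore the set of limits of clusters over distinct sets $W_k$.
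These limits are exactly the fragments of size less than $m$ that are supported in $Y$.
Let $\lambda\in\Sigma$, and consider \eqref{eq:balance} with $e=1$. Here $C$ is a class of $Y$ and each $\lambda_i$ is a proper subset of $C$, so $\lambda_i\in\Sigma$.
Apply Lemma~\ref{lem:group} with $c=1$, and with $\eps$ so small that multisets within $\eps$ of each other agree on $\mc P$.
Every new class is a row, or is transversal with the type of a cluster over $K$. This proves the claim.

Taking $W=E$ gives an even partition of $X$ into transversal $G$-invariant sets.
So $G$ is uniformly discrete, and its fixed-point sets are clopen by Proposition~\ref{prop:GR}(ii).
Now Proposition~\ref{prop:realise}(i) gives (iii).
\end{proof}

\subsection{Arbitrary finite groups}

\begin{theorem}\label{thm:finite}
Let $G\leq\Homeo(X)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $G\leq\Full(F)$ for a finite group $F\leq\Homeo(X)$;
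\item $G$ has bounded clusters, finite depth and tame germs, and is balanced.
\end{enumerate}
If $\Fix(g)$ is clopen for all $g\in G$, for instance if $G$ is ample or uniformly discrete, then tame germs can be omitted from (ii) and $F$ can be taken to be cyclic.
\end{theorem}

We prepare for the proof with two lemmas. Assume that $G$ is balanced, that its clusters have size at most $N$, and that $E^{(n)}=\emptyset$.
Put $L_j=E^{(j)}\setminus E^{(j+1)}$, so that $\mu$ is continuous on $L_j$.
The space $E$ has no isolated points, because $X$ has none and clusters are finite.
The set $L_0$ is open, and we call the elements of $\overline{\mu(L_0)}$ \defbold{generic} fragments.

\begin{lemma}\label{lem:generic}
There are integers $D,c\geq1$ with the following property. If $S$ is a finite union of clusters and $\lambda$ is a fragment supported in $S$, then
\[
D\lambda+\lambda_1+\dots+\lambda_r=cS
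\]
for some generic fragments $\lambda_1,\dots,\lambda_r$, where $r\geq0$.
\end{lemma}

\begin{proof}
Up to relabelling points, there are finitely many possibilities for a cluster together with its set of fragments.
Moreover, $e$ can be increased in \eqref{eq:balance} by adding copies of $C$. So a single value of $e$ works for all fragments.

Put $\Lambda_j=\overline{\mu(L_0\cup\dots\cup L_j)}$, and let $p\in L_j$ with $j\geq1$.
Since $p\notin E^{(j+1)}$, every fragment of $\mu(p)$ either equals $\mu(p)$ or lies in $\Lambda_{j-1}$.
The point $p$ is not in the interior of $E^{(j)}$. If it were, $\mu$ would be continuous on a neighbourhood of $p$ in $E$, contrary to $p\in E^{(1)}$.
Hence $\mu(p)$ has a fragment $\lambda\in\Lambda_{j-1}$.
Apply \eqref{eq:balance} to $\lambda$ and cancel those $\lambda_i$ that equal $\mu(p)$. This expresses $e'\mu(p)$ as a sum of elements of $\Lambda_{j-1}$, for some $1\leq e'\leq e$.

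Thus, for every $p\in L_0\cup\dots\cup L_j$, the multiset $e!\,\mu(p)$ is a sum of at most $e!N$ elements of $\Lambda_{j-1}$.
By compactness the same holds for $e!\,\lambda$ whenever $\lambda\in\Lambda_j$.
Put $D=(e!)^{n-1}$ and $c=De$. By induction on $j$, $D$ times any fragment is a sum of generic fragments.
To finish, multiply \eqref{eq:balance} by $D$, add $cC'$ for every other cluster $C'\subseteq S$, and expand all terms on the left except $D\lambda$ into generic fragments.
\end{proof}

The factor $D$ means that clusters outside $L_0$ have to be treated $D$ at a time. The next lemma makes this possible.

\begin{lemma}\label{lem:division}
Let $L\subseteq E$ be locally closed and not compact, with $\mu$ continuous on $L$. Suppose that $L$ is countable or has no isolated points.
Then $L$ is a disjoint union of compact relatively open sets
\[
L=L'\sqcup\bigsqcup_{k\geq1}(Q_{k,1}\sqcup\dots\sqcup Q_{k,D}),
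\]
where $Q_{k,1},\dots,Q_{k,D}$ are nonempty and homeomorphic to each other, and $\diam\mu(\bigcup_iQ_{k,i})\to0$.
\end{lemma}

\begin{proof}
Partition $L$ into nonempty compact open sets $Q_1,Q_2,\dots$ with $\diam\mu(Q_k)\to0$.
Write $Q_k\preceq Q_l$ if $Q_k$ is homeomorphic to a clopen subset of $Q_l$.
Every nonempty family of these sets has a $\preceq$-least member.
Indeed, either they are all Cantor sets, or they are all countable compact metrisable spaces and hence homeomorphic to successor ordinals \cite{MS}.

For $\eps>0$, call $k$ \emph{$\eps$-good} if there are infinitely many $l$ with $Q_k\preceq Q_l$ and $\diam\mu(Q_k\cup Q_l)\leq\eps$.
All but finitely many $k$ are $\eps$-good. Otherwise, by compactness, infinitely many bad indices would have $\mu(Q_k)$ inside a single set of diameter at most $\eps$, and a $\preceq$-least one among them would be good.
So there are $k_0$ and $\eps_k\to0$ such that each $k\geq k_0$ is $\eps_k$-good.

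Put $L'=\bigcup_{k<k_0}Q_k$ and treat the indices $k\geq k_0$ in order.
Let $Q_{k,1}$ be the clopen subset of $Q_k$ that remains after the earlier steps.
If it is nonempty, choose $D-1$ sets $Q_l$ with $l>k$, untouched so far, that witness the $\eps_k$-goodness of $k$.
Remove a clopen copy of $Q_{k,1}$ from each, and call these copies $Q_{k,2},\dots,Q_{k,D}$.
This process exhausts $L\setminus L'$. As $L$ is not compact, infinitely many of the $Q_{k,1}$ are nonempty; discard the other indices and renumber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Propositions~\ref{prop:necessary} and~\ref{prop:realise}, it suffices to construct an even partition of $X$ into unions of clusters, under the assumptions made before Lemma~\ref{lem:generic}.

By the Cantor--Bendixson theorem, each $L_j$ is the disjoint union of a relatively closed set without isolated points and a countable set.
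Hence there are closed sets
\[
\emptyset=K_0\subseteq K_1\subseteq\dots\subseteq K_t=E^{(1)}
\]
such that each $K_{i+1}\setminus K_i$ is countable or has no isolated points, and $\mu$ is continuous on it.
We construct closed sets $E_i$, with even partitions of $Y_i=\pi^{-1}(E_i)$ into unions of clusters, such that
\[
K_i\subseteq E_i\subseteq K_i\cup L_0\qquad\text{and}\qquad E_i\cap L_0\text{ has empty interior}.
\]
Start with $E_0=\emptyset$. Given $E_i$, put $L=K_{i+1}\setminus K_i$, which is disjoint from $E_i\cup L_0$.
If $L$ is compact, let $E_{i+1}=E_i\cup L$ and take the clusters over $L$ as new classes.

Otherwise, decompose $L$ as in Lemma~\ref{lem:division} and pick $p_k\in Q_{k,1}$.
The sequence $(p_k)$ has no accumulation point in $L$, so all its accumulation points lie in $K_i$.
Thus every accumulation point of $(\mu(p_k))$ is a fragment supported in $Y_i$.
By compactness there are fragments $\lambda_k$ supported in $Y_i$ with $\rho(\mu(p_k),\lambda_k)\to0$.
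Let $S_k$ be the class of $Y_i$ that supports $\lambda_k$. Lemma~\ref{lem:generic} gives generic fragments $\lambda_{k,j}$ with
\[
D\lambda_k+\lambda_{k,1}+\dots+\lambda_{k,r_k}=cS_k.
\]

We now successively choose pairwise disjoint nowhere dense sets $R_{k,j}\subseteq L_0\setminus E_i$, with $R_{k,j}$ homeomorphic to $Q_{k,1}$, such that $\mu$ is within $1/k$ of $\lambda_{k,j}$ on $R_{k,j}$.
To see that this is possible, note that $\{p\in L_0:\rho(\mu(p),\lambda_{k,j})<1/k\}$ is nonempty and open. It remains so after removing $E_i$ and the finitely many sets already chosen.
It therefore contains a Cantor set, and a Cantor set contains a nowhere dense copy of every compact zero-dimensional metrisable space.

For each $k$, stack the towers over $Q_{k,1},\dots,Q_{k,D},R_{k,1},\dots,R_{k,r_k}$.
By \eqref{eq:sum}, the greatest distance from a row of this stack to $cS_k$ tends to $0$ with $k$.
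Put $E_{i+1}=E_i\cup L\cup\bigcup_{k,j}R_{k,j}$, and apply Lemma~\ref{lem:glue} to the stacks and the tower over $L'$.
It shows that $Y_{i+1}$ is closed, hence so is $E_{i+1}$, and it provides the even partition.
By Baire's theorem, $E_{i+1}\cap L_0$ has empty interior.

It remains to deal with $E\setminus E_t$, which is a dense open subset of $L_0$.
Partition it into nonempty clopen sets. Their preimages are clopen towers whose rows are clusters.
For these towers, the set $\Sigma$ of Lemma~\ref{lem:group} consists of generic fragments supported in $Y_t$.
Conversely, let $\lambda$ be such a fragment. By density and the continuity of $\mu$ on $L_0$, we have $\lambda=\lim\mu(p_k)$ with $p_k\in E\setminus E_t$. The $p_k$ converge to a point of $E_t$, so they leave every one of our clopen sets, and $\lambda\in\Sigma$.
For $\lambda\in\Sigma$, all terms on the left of the identity in Lemma~\ref{lem:generic} therefore lie in $\Sigma$, where $S$ is the class of $Y_t$ supporting $\lambda$.
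So Lemma~\ref{lem:group} extends the even partition from $Y_t$ to $X$.
\end{proof}

\subsection{Bratteli diagrams}

Let $G$ be an ample group with Bratteli diagram $B$, as in \cite[Section~3.1]{GR}.
We identify $X$ with the space of infinite directed paths from the root $v_0$. Two paths lie in the same $G$-orbit exactly when they eventually coincide.

Let $B_{\geq n}$ be the undirected graph spanned by the vertices of level at least $n$. It has finitely many components, since each of them meets level $n$.
The inverse limit of the sets of components is the space of \defbold{ends} of $B$. An infinite directed path \defbold{converges} to the end determined by the components that contain its tails.
For an end $\xi$ and a vertex $v$, put
\[
n_\xi(v)=\text{the number of infinite directed paths that start at $v$ and converge to $\xi$}.
\]
When the numbers $n_\xi(v_0)$ are bounded, let $\mc N$ be the closure of the set of functions $n_\xi$ in the topology of pointwise convergence.

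\begin{corollary}\label{cor:bratteli}
Let $G$ be an ample group, for instance a locally compact piecewise full group, with Bratteli diagram $B$.
\begin{enumerate}[(i)]
\item $G$ lies in an ample group of finite origin if and only if $\sup_\xi n_\xi(v_0)<\infty$ and each element of $\mc N$ occurs in a finite sum of elements of $\mc N$ that equals some $n_\xi$.
\item $G$ lies in the piecewise full group of a finite group if and only if $\sup_\xi n_\xi(v_0)<\infty$, the map $\xi\mapsto n_\xi$ has finite depth, and each element of $\mc N$ occurs in a finite sum of elements of $\mc N$ that equals an integer multiple of some $n_\xi$.
\end{enumerate}
\end{corollary}

\begin{proof}
The paths whose tails lie in a given component of $B_{\geq n}$ form a nonempty invariant clopen set.
Conversely, an invariant clopen set $A$ is a union of cylinders of some length $n$.
By invariance, for each $n'\geq n$ the vertex of a path at level $n'$ determines whether the path lies in $A$. Adjacent vertices of $B_{\geq n}$ give the same answer, because some path passes through both.
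So $A$ corresponds to a union of components.
It follows that $E$ is the space of ends, and that $\pi$ sends a path to its limit.

A cylinder whose last vertex is $v$ contains exactly $n_\xi(v)$ points of $\mu(\xi)$. In particular $|\mu(\xi)|=n_\xi(v_0)$.
When the clusters are bounded, evaluation on cylinders therefore identifies the space of fragments with $\mc N$, and it preserves and reflects additive relations.
Now apply Theorems~\ref{thm:exact} and~\ref{thm:finite}.
\end{proof}

\section{Every uniformly discrete group arises from the universal odometer}

The \defbold{universal odometer} is the action of $\Z$ by translation on the Cantor set $\Zh=\varprojlim\Z/n\Z$.
Call a probability measure on a Cantor set \defbold{rational} if every nonempty clopen set has positive rational measure and has clopen subsets of every smaller positive rational measure.
The Haar measure on $\Zh$ is rational.

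\begin{lemma}\label{lem:measure}
A group $G\leq\Homeo(X)$ whose orbits have bounded size preserves a rational measure.
\end{lemma}

\begin{proof}
The function $x\mapsto|Gx|$ is bounded and lower semicontinuous, so it is locally constant on a dense open invariant set.
Near any point of that set we have $Gx=\{g_1x,\dots,g_dx\}$ for fixed $g_i\in G$.
So the set is a disjoint union of nonempty clopen towers $P_k$ whose rows are orbits. We may assume that the diameters of their bases tend to $0$.

Identify each base with $\Zh$. Let $\nu_k$ be the probability measure obtained by choosing a Haar random row of $P_k$ and then a uniformly random point of that row.
It is $G$-invariant. For a clopen set $A$, the proportion of a row that lies in $A$ is a locally constant rational function on the base. Hence $\nu_k(A)$ is rational.
Keeping a given rational fraction of each level set of this function produces a clopen subset of $A$ with that fraction of the measure. So $\nu_k$ is a rational measure on $P_k$.

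We next find positive rational weights $w_k$ with sum $1$ such that $\nu=\sum_kw_k\nu_k$ takes rational values on clopen sets. This is trivial if there are finitely many towers.
Otherwise, note that for each clopen $A$ the function $k\mapsto\nu_k(A)$ takes finitely many values. Indeed, for large $k$ all rows of $P_k$ meet $A$ in the same proportion, and the rows have bounded size.
Starting with the trivial partition $\mc I_0$, choose successively finer finite partitions $\mc I_n$ of the index set such that:
\begin{itemize}
\item for $A\in\B_n$, the function $k\mapsto\nu_k(A)$ is constant on each part of $\mc I_n$;
\item the least element of each part of $\mc I_{n-1}$ forms a singleton part of $\mc I_n$.
\end{itemize}
Give the whole index set mass $1$. At each stage, divide the mass of each part among its subparts in positive rational amounts, giving at least half to its least element.
Every index $k$ eventually forms a singleton; let $w_k$ be its mass.
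The non-singleton parts of $\mc I_n$ have total mass at most $2^{-n}$. So the mass of any part is the sum of the weights of its elements, and $\nu(A)$ is rational for every clopen $A$.

The measure $\nu$ has full support, since $\bigcup_kP_k$ is dense.
Let $0<q<\nu(A)$ be rational, and choose $n$ with $\nu(A\cap\bigcup_{k\leq n}P_k)>q$. Taking a suitable common rational fraction of each $A\cap P_k$, for $k\leq n$, gives a clopen subset of $A$ of measure $q$.
\end{proof}

\begin{theorem}\label{thm:odometer}
Let $G$ be an ample group whose orbits have bounded size. Then there is a homeomorphism $\theta\colon X\to\Zh$ such that $\theta G\theta^{-1}$ lies in the piecewise full group of the universal odometer.
\end{theorem}

\begin{proof}
Give $X$ a $G$-invariant rational measure and $\Zh$ its Haar measure.
A \emph{castle} for either action is a clopen partition whose parts, called levels, are grouped into columns. For any two levels $A,A'$ of a column, it specifies a homeomorphism $A\to A'$ given locally by the acting group, and these maps are closed under composition.
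We can \emph{split} a column by transporting a clopen partition of one level to its other levels. We can \emph{join} two columns along a homeomorphism between a level of each that is given locally by the group.

Suppose we have castles in $X$ and $\Zh$ whose levels are paired in a way that respects columns and measures.
Any splitting on one side can be copied on the other, because both measures are rational.
Any joining in $X$ can be copied in $\Zh$. Indeed, two clopen subsets of $\Zh$ of equal measure are unions of equally many cosets of some $n\Zh$, so one is a piecewise translate of the other.

Given a castle in $X$, an element $g\in G$ and a clopen set $A$, we can split and join so that $A$ is a union of levels and $g$ restricts to a castle map on each level.
To see this, let $H_0\leq G$ be the finite group that permutes the levels within columns by castle maps. Then $H=\grp{H_0,g}$ is finite.
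Take the partition for $H$ given by Proposition~\ref{prop:GR}(iii), and refine it by the $H$-translates of $A$ and of the old levels.
The $H_0$-orbits of its parts are obtained by splitting the old columns, and the $H$-orbits are obtained from these by joining.
In $\Zh$, any given clopen set can be made a union of levels by splitting alone.

Start with the trivial castles and alternate these two steps, copying each on the other side. Do this so as to treat all elements of $G$ and all clopen subsets of both spaces.
The pairings of levels define an isomorphism between the two algebras of clopen sets, and hence a homeomorphism $\theta$.
A castle map and its partner act in the same way on all later levels, so $\theta$ conjugates one to the other.
Thus each $\theta g\theta^{-1}$ is piecewise a translation by integers.
\end{proof}

Together with Proposition~\ref{prop:GR}, this gives the following.

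\begin{corollary}\label{cor:odometer}
A piecewise full group is locally compact in the compact-open topology if and only if it is conjugate to a discrete subgroup of the piecewise full group of the universal odometer.
\end{corollary}

No other odometer has this property. A free action of $\Z/n\Z$ is uniformly discrete, and an odometer whose piecewise full group contains such an action has a clopen set of Haar measure $1/n$.

\section{Examples: the conditions are needed}\label{sec:examples}

The first two examples come from a common construction.
Let $K$ be a compact zero-dimensional metrisable space. Let $A_1,A_2,\dots$ be nonempty finite subsets of $K$ with dense union, each repeated infinitely often.
Choose Cantor sets $J_k\subseteq(\frac1{k+1},\frac1k)$. Then
\[
X=(K\times\{0\})\cup\bigcup_k(A_k\times J_k)\subseteq K\times[0,1]
\]
is a Cantor set, and we identify $K$ with $K\times\{0\}$.
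Let $\Sym(A_k)$ act on the first coordinate of $A_k\times J_k$ and trivially elsewhere. Let $G$ be the piecewise full group generated by these groups.

If $K$ has a clopen partition whose parts meet each $A_k$ at most once, then $G$ is uniformly discrete.
The clusters outside $K$ are the sets $A_k\times\{t\}$, and each of these is its own only fragment.
Each $A_k\subseteq K$ is a fragment, and so lies in a single cluster.

\begin{example}
Let $K$ be the vertex set of a finite connected graph $\Delta$ with at least one edge, and let the $A_k$ run through the edges.
Then $G$ is uniformly discrete and $K$ is a cluster. The fragments of $K$ are $K$ itself and the edges. The clusters are bounded and $E^{(2)}=\emptyset$. Theorems~\ref{thm:exact} and~\ref{thm:finite} give the following.
\begin{itemize}
\item $G$ lies in an ample group of finite origin if and only if every edge of $\Delta$ belongs to a perfect matching.
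\item $G$ lies in the piecewise full group of a finite group if and only if the edges can be given positive integer multiplicities that make $\Delta$ regular.
\end{itemize}
A triangle satisfies the second condition but not the first, so the two forms of the question of Garrido and Reid have different answers.
A path with three vertices satisfies neither. This obstruction differs from the one in \cite[Example~4.4]{GR}, where there is an infinite cluster.
\end{example}

\begin{example}
Finite depth does not follow from the other conditions, even for uniformly discrete groups.
Let $z_1,z_2,\dots$ be distinct points that are dense in a Cantor set $Z$. Put
\[
Z'=(Z\times\{0\})\cup\{(z_n,1/n):n\geq1\},\qquad K=Z\sqcup Z',
\]
and let $\psi\colon K\to Z$ be the natural projection.
Let the $A_k$ run through the pairs $\{z_n,(z_n,0)\}$ and $\{z_n,(z_n,1/n)\}$ and their one-element subsets.
The partition $\{Z,Z'\}$ shows that $G$ is uniformly discrete.

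The map $(a,t)\mapsto\psi(a)$ is continuous and $G$-invariant, so each cluster in $K$ lies in a fibre of $\psi$.
Every pair $\{\psi(a),a\}$ with $a\in Z'$ is a limit of sets $A_k$, and so is a fragment. Hence the clusters in $K$ are exactly the fibres of $\psi$.
They have size $3$ over the points $z_n$ and size $2$ elsewhere.
Every singleton in $K$ is a fragment, so $G$ is balanced.
However, both sizes occur densely in the closed set $\pi(K)\cong Z$, so the restriction of $\mu$ to this set is nowhere continuous. Thus $\pi(K)\subseteq E^{(j)}$ for all $j$, and $G$ does not lie in the piecewise full group of any finite group.
\end{example}

\begin{example}
Tame germs cannot be omitted from Theorem~\ref{thm:finite} for general groups.
As in \cite[Example~2.9]{GR}, let $g_n$ be the involution of $\{0,1\}^{\mathbb N}$ that exchanges the prefixes $1^n00$ and $1^n01$.
Let $G$ consist of all finite or infinite products of distinct $g_n$.
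It has the same orbits, and hence the same clusters, as the group of order $2$ generated by $\prod_ng_n$.
By Proposition~\ref{prop:necessary}, it therefore has bounded clusters and finite depth, and is balanced.
But $G$ is uncountable, whereas $\Full(F)$ is countable for every finite $F$.
\end{example}

\begin{thebibliography}{9}

\bibitem{akin} E.~Akin, \emph{Good measures on Cantor space}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2681--2722.

\bibitem{GR} A.~Garrido and C.~D.~Reid, \emph{Discrete locally finite full groups of Cantor set homeomorphisms}, arXiv:2005.08167. Numbered references are to the arXiv version.

\bibitem{GR2} A.~Garrido and C.~D.~Reid, \emph{Locally compact piecewise full groups of homeomorphisms}, arXiv:2501.00908.

\bibitem{KR} B.~Knaster and M.~Reichbach, \emph{Notion d'homog\'en\'eit\'e et prolongements des hom\'eomorphies}, Fund. Math. \textbf{40} (1953), 180--193.

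\bibitem{krieger} W.~Krieger, \emph{On a dimension for a class of homeomorphism groups}, Math. Ann. \textbf{252} (1980), 87--95.

\bibitem{MS} S.~Mazurkiewicz and W.~Sierpi\'nski, \emph{Contribution \`a la topologie des ensembles d\'enombrables}, Fund. Math. \textbf{1} (1920), 17--27.

\bibitem{smith} L.~Smith, \emph{Transfer and ramified coverings}, Math. Proc. Cambridge Philos. Soc. \textbf{93} (1983), 485--493.

\end{thebibliography}

\end{document}
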